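\documentclass{article}
\usepackage[a4paper, margin=3cm]{geometry}
\usepackage{amsthm,amsmath,amssymb,stmaryrd,enumitem,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\Pr}{\mathbf{P}}
\newcommand{\Op}{\mathbf{O}_{\Pr}}
\newcommand{\ball}{\mathrm{B}}
\newcommand{\nn}[1]{\llbracket #1\rrbracket}
\newcommand{\dt}{\Delta\!t}
\newcommand{\ftrue}{f^\star}
\newcommand{\utrue}{u^\star}
\newcommand{\duesti}{\hat{\dot u}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\DeclareMathOperator{\diam}{\mathsf{diam}}
\DeclareMathOperator{\hull}{\mathsf{ch}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{assumption}[theorem]{Assumption}
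\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label=(\roman*)}

\title{Short Proofs of the Snake and Stubble Error Bounds for Nonparametric Estimation of Ordinary Differential Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sch\"otz showed that a $\beta$-smooth function $f\colon\R^d\to\R^d$ can be recovered at the rate $n^{-\frac{\beta}{2(\beta+1)+d}}$ from $n$ noisy samples of solutions of $\dot u=f(u)$. The samples may come from many short trajectories (the Stubble model) or, at the cost of a logarithm, from a single long one (the Snake model).

We give short proofs of both theorems, for the original estimators and with an arbitrary regression method in the first stage. Every approximation step is a weighted sum that is exact on polynomials, so one Taylor estimate controls all of them. Compactness replaces the perturbation theory of interpolation matrices, a submultiplicative norm replaces Fa\`a di Bruno's formula, and summation by parts replaces chaining.
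\end{abstract}
\textbf{Keywords:} Ordinary Differential Equations, Nonparametric Regression, Polynomial Reproduction, Rate of Convergence
\tableofcontents

\section{Introduction}\label{sec:intro}

A differential equation prescribes the velocity of a system, but measurements usually record only its position, and they do so with error. A basic statistical model for this situation is
\begin{equation*}
 Y_{j,i}=u_j(t_{j,i})+\varepsilon_{j,i}\,,\qquad \dot u_j(t)=f(u_j(t))\,,
\end{equation*}
where the model function $f\colon\R^d\to\R^d$ of the ordinary differential equation (ODE) is to be estimated from $n$ observations $Y_{j,i}$.

If $f$ is known up to finitely many parameters, smoothing the data and then matching derivatives gives $\sqrt n$-consistent estimators \cite{Bru08,GK12}. Kernel methods for nonparametric $f$ are proposed in \cite{HA14,Lah22}. For $\beta$-smooth $f$, Sch\"otz \cite{Sch24} introduced two sampling schemes, the \emph{Stubble model} and the \emph{Snake model}. For the best designs in each, he proved an error bound of order
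\begin{equation}\label{eq:rate}
 n^{-\frac{\beta}{2(\beta+1)+d}}\,,
\end{equation}
with $n/\log n$ in place of $n$ for the sup-norm. Matching lower bounds are the subject of a separate article \cite{SS24} and are not reproved here. Henneuse \cite{Hen25} studies a related model and leaves higher smoothness open. We know of no proof of the upper bounds of \cite{Sch24} other than the original one. The purpose of this article is to give a simpler one. Result numbers and descriptions of proofs refer to the arXiv version of \cite{Sch24}.

\subsection{Contributions}

The main results of \cite{Sch24} are two black box theorems, which turn the error bound of any regression estimator into an error bound for $f$, and their corollaries, which give \eqref{eq:rate} for local polynomial regression. We prove the theorems and the corollaries.

\textbf{One approximation lemma.}
The original proof treats each approximation step with its own tools. These are Howell's bounds for derivatives of Lagrange interpolants, the inverse of the Vandermonde matrix, the Ciarlet--Raviart interpolation theorem, and a Kronecker product calculus for affine changes of variables. We use Lemma~\ref{lem:main} in place of all of them. Its proof has three lines, and it also bounds the bias of local polynomials.

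\textbf{The Stubble model.}
Theorem~\ref{thm:stubble} follows from that lemma and two bounds on derivatives of the flow. In \cite{Sch24}, these bounds come from Butcher's tree expansion and a Fa\`a di Bruno formula over set partitions. We obtain them from the product rule and from Gr\"onwall's inequality in a submultiplicative norm.

\textbf{The Snake model.}
Theorem~\ref{thm:snake} needs one more fact: good interpolation nodes stay good when they are moved slightly. The original proof uses four quantitative perturbation lemmas. We note that good nodes form a compact set up to translation and scale, so continuity is enough.

\textbf{The regression rates.}
Time is one-dimensional, so summation by parts bounds the noise of a local polynomial estimator, at all times at once, by the largest of at most $n^2$ block sums. A union bound then does the work of chaining and entropy integrals.

\textbf{Sources of the ideas.}
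The models, the estimators, and the division of the error into a statistical and a deterministic part are due to Sch\"otz, as is the nearest neighbor argument for $\beta=1$. Our tools are classical, and the contribution is to show that they suffice. Lemma~\ref{lem:main} is the polynomial reproduction principle \cite[Chapter 3]{Wen05}, \cite[Section 1.6]{Tsy09}. Scaling and compactness are a standard combination in approximation theory, see, e.g., \cite{Lev98}. Partial integration against a kernel of bounded variation is used in \cite{Nad65}. Beyond calculus and Gr\"onwall's inequality, the proofs quote two textbook facts: a $C^\beta$ vector field has a $C^\beta$ flow, and Hoeffding's inequality.

\subsection{Overview}

Section~\ref{sec:prelim} fixes notation and proves the approximation lemma. Sections~\ref{sec:stubble} and~\ref{sec:snake} treat the two models. Section~\ref{sec:ext} gives two further shortcuts for readers who only want the rates. Appendices~\ref{app:lp} and~\ref{app:ode} prove the bounds for local polynomials and for the flow. They rely only on section~\ref{sec:prelim}.

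\section{Preliminaries}\label{sec:prelim}

\begin{notation}\mbox{}
\begin{enumerate}
\item We write $\nn a:=\{1,\dots,a\}$. The symbol $\|\cdot\|$ stands for the Euclidean norm of a vector and the operator norm of a (multi)linear map. Closed balls are denoted by $\ball(x,b)$, and $\mathcal P_k$ is the space of polynomials of degree at most $k$.
\item As $n\to\infty$, $a_n\preccurlyeq b_n$ means $a_n=O(b_n)$, $a_n\prec b_n$ means $a_n=o(b_n)$, and $a_n\asymp b_n$ means $a_n\preccurlyeq b_n\preccurlyeq a_n$. We write $X_n\in\Op(a_n)$ if $X_n/a_n$ is bounded in probability. Outer probability and expectation are used where measurability is in doubt.
\item The constant $c$ may change from line to line. It depends only on the fixed parameters of the model, the estimator, and the assumptions. It never depends on $n$, $\dt$, $T$, $h$, $\delta$, the true function, or the point of evaluation.
\end{enumerate}
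\end{notation}

\subsection{Ordinary Differential Equations}

Fix $d,\beta\in\N$ and $L_0,\dots,L_\beta>0$, and put $\bar L:=\max(L_0,\dots,L_\beta)$. Let $\mathcal F$ be the class of $C^\beta$ functions $f\colon\R^d\to\R^d$ with $\sup_x\|D^kf(x)\|\le L_k$ for $0\le k\le\beta$. The true model function is $\ftrue\in\mathcal F$. Its flow $U$ is defined by
\begin{equation}\label{eq:flow}
 U(x,t)=x+\int_0^t \ftrue(U(x,t'))\,\mathrm dt'\,.
\end{equation}
The flow of a bounded $C^\beta$ vector field exists for all times and is $C^\beta$ jointly in $(x,t)$ \cite[Chapter 2 and Theorem 6.1]{Tes12}. We quote only this qualitative statement.

\subsection{Polynomial Reproduction}

For $k\in\N$, let $\Sigma(k,L)$ be the class of functions $g\colon\R^p\to\R^d$ whose components have an $L$-Lipschitz derivative of order $k-1$. It contains every $C^k$ function with $\|D^kg\|\le L$. The dimension $p$ will be $1$ or $d$. We write $g^{(\nu)}$ for the derivative of order $\nu$. Throughout, either $\nu=0$, or $\nu=p=1$ and $k\ge2$.

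\begin{lemma}\label{lem:main}
Let $g\in\Sigma(k,L)$. Suppose that finitely many points $z_i\in\ball(x,b)$ and weights $w_i\in\R$ satisfy
\begin{equation}\label{eq:exact}
 \sum_i w_iP(z_i)=P^{(\nu)}(x)\qquad\text{for all }P\in\mathcal P_{k-1}\,.
\end{equation}
Then, for any $y_i\in\R^d$,
\begin{equation*}
 \Big\|\sum_i w_iy_i-g^{(\nu)}(x)\Big\|\le\Big(\sum_i|w_i|\Big)\Big(\max_i\|y_i-g(z_i)\|+\sqrt d\,Lb^k\Big)\,.
\end{equation*}
\end{lemma}
\begin{proof}
Let $P$ be the Taylor polynomial of $g$ at $x$ of degree $k-1$. As $P^{(\nu)}(x)=g^{(\nu)}(x)$, applying \eqref{eq:exact} to each component shows that the left-hand side equals $\|\sum_iw_i(y_i-P(z_i))\|$. By Taylor's theorem, $\|g(z_i)-P(z_i)\|\le\sqrt d\,Lb^k$.
\end{proof}

\subsection{Standard Regression Model}\label{ssec:reg}

A \emph{regression sample} for $g\colon\R^p\to\R^d$ consists of known design points $x_i$ and observations $Y_i=g(x_i)+\varepsilon_i$. Here and in both ODE models, the noise variables are independent and centered with $\E\|\varepsilon_i\|^2\le\sigma^2$, where $\sigma$ is fixed. A \emph{regression estimator} of $g$ or $g^{(1)}$ on $[0,T]^p$ is any measurable function of the sample and the point of evaluation. The local polynomial estimator of appendix~\ref{app:lp} is one example.

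\section{The Stubble Model and a Finite Difference Formula}\label{sec:stubble}

In this model, many solutions start from known points and each is followed for $\beta$ time steps.

\subsection{Model}

Let $x_1,\dots,x_m\in\R^d$ and $\dt>0$ be known. The $n=\beta m$ observations are
\begin{equation*}
 Y_{j,i}=U(x_j,i\dt)+\varepsilon_{j,i}\,,\qquad j\in\nn m,\ i\in\nn\beta\,.
\end{equation*}

\subsection{Estimator}

For each $i\in\nn\beta$, the pairs $(x_j,Y_{j,i}-x_j)_{j\in\nn m}$ are a regression sample for the increment $\iota_i^\star(x):=U(x,i\dt)-x$. Let $\hat\iota_i$ be the result of applying an arbitrary regression estimator $\mathcal E$ to this sample, and put $\hat\iota_0:=\iota^\star_0:=0$. The estimate $\hat f(x)$ is the derivative at $0$ of the polynomial of degree at most $\beta$ through the points $(i\dt,\hat\iota_i(x))$, $0\le i\le\beta$.

Let $r(L)$ be the maximal risk of $\mathcal E$ for the design $x_1,\dots,x_m$. That is, $r(L)$ is the supremum of the mean squared error at $x$, taken over $x\in[0,1]^d$, regression functions in $\Sigma(\beta,L)$, and noise as in section~\ref{ssec:reg}.

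\subsection{Result}

\begin{theorem}[{\cite[Theorem 3.11]{Sch24}}]\label{thm:stubble}
Assume $\dt\le\Delta_0$ for a constant $\Delta_0$. There is $C>0$, depending only on $\beta$, $\bar L$, and $\Delta_0$, such that for all $x\in[0,1]^d$,
\begin{equation*}
 \E\|\hat f(x)-\ftrue(x)\|^2\le c\big(\dt^{-2}\,r(C\dt)+\dt^{2\beta}\big)\,.
\end{equation*}
\end{theorem}

The constant $C$ depends on $\Delta_0$ in the original proof as well.

\begin{corollary}[{\cite[Corollaries 3.13 and 3.15]{Sch24}}]\label{cor:stubble}
Let $\dt\preccurlyeq1$. Let $\mathcal E$ be the local polynomial estimator of degree $\beta-1$ with bandwidth $h\asymp(n\dt^2)^{-1/(2\beta+d)}$, and let Assumption~\ref{ass:design} hold on $[0,1]^d$. Then, for all $x\in[0,1]^d$,
\begin{equation*}
 \E\|\hat f(x)-\ftrue(x)\|^2\preccurlyeq(n\dt^2)^{-\frac{2\beta}{2\beta+d}}+\dt^{2\beta}\,.
\end{equation*}
For $\dt\asymp n^{-\frac1{2(\beta+1)+d}}$, the bound is of order $n^{-\frac{2\beta}{2(\beta+1)+d}}$.
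\end{corollary}

\subsection{Proof}

\begin{proof}[Proof of Theorem~\ref{thm:stubble}]
Let $\ell_0,\dots,\ell_\beta$ be the Lagrange polynomials of the nodes $0,\dots,\beta$. The numbers $a_i:=\ell_i'(0)$ depend only on $\beta$. Each $P\in\mathcal P_\beta$ satisfies $P(t)=\sum_i\ell_i(t/\dt)P(i\dt)$. Hence
\begin{equation*}
 P'(0)=\frac1{\dt}\sum_{i=0}^\beta a_iP(i\dt)\,,\qquad\text{and in particular}\qquad \hat f(x)=\frac1{\dt}\sum_{i=1}^\beta a_i\hat\iota_i(x)\,.
\end{equation*}
The function $t\mapsto U(x,t)-x$ has derivative $\ftrue(x)$ at $0$, and it lies in $\Sigma(\beta+1,\beta!\bar L^{\beta+1})$ by Lemma~\ref{lem:time}. Lemma~\ref{lem:main} with $\nu=1$, $w_i=a_i/\dt$, and $b=\beta\dt$ gives
\begin{equation}\label{eq:difference}
 \Big\|\frac1{\dt}\sum_{i=1}^\beta a_i\iota_i^\star(x)-\ftrue(x)\Big\|\le c\,\dt^\beta\qquad\text{for all }x\in\R^d\,.
\end{equation}
By Lemma~\ref{lem:space} with $\tau=\beta\Delta_0$, we have $\iota_i^\star\in\Sigma(\beta,C\dt)$. Thus $\E\|\hat\iota_i(x)-\iota^\star_i(x)\|^2\le r(C\dt)$, and the triangle inequality in $L^2$ yields
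\begin{equation*}
 \big(\E\|\hat f(x)-\ftrue(x)\|^2\big)^{1/2}\le\frac{r(C\dt)^{1/2}}{\dt}\sum_{i=1}^\beta|a_i|+c\,\dt^\beta\,.\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:stubble}]
By Proposition~\ref{prop:lp}~(i), $\dt^{-2}r(C\dt)\preccurlyeq h^{2\beta}+(n\dt^2h^d)^{-1}\asymp h^{2\beta}$.
\end{proof}

\section{The Snake Model and Stability of Interpolation}\label{sec:snake}

In this model, one solution is followed for a long time. Its position and velocity are estimated first, and the velocity is then interpolated as a function of the position.

\subsection{Model}

Let $\utrue$ be a solution of $\dot u=\ftrue(u)$. For known times $0\le t_1\le\dots\le t_n=T$, the observations are
\begin{equation*}
 Y_i=\utrue(t_i)+\varepsilon_i\,,\qquad i\in\nn n\,.
\end{equation*}
By Lemma~\ref{lem:time}, this is a regression sample for a function in $\Sigma(\beta+1,\beta!\bar L^{\beta+1})$.

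\subsection{Estimator}

\textbf{First stage.}
Take arbitrary regression estimators for a function and its derivative. Let $\Gamma,\Lambda>0$ be their sup-norm rates in probability on the class just named. The resulting estimates $\hat u$ and $\duesti$ then satisfy
\begin{equation*}
 \gamma:=\sup_{t\in[0,T]}\|\hat u(t)-\utrue(t)\|\in\Op(\Gamma)\,,\qquad
 \lambda:=\sup_{t\in[0,T]}\|\duesti(t)-\dot u^\star(t)\|\in\Op(\Lambda)\,.
\end{equation*}
We speak of the \emph{local polynomial setting} if both are local polynomial estimators of degree $\beta$ with bandwidth
\begin{equation*}
 h\asymp\Big(\frac{T\log n}{n}\Big)^{\frac1{2(\beta+1)+1}}
\end{equation*}
and Assumptions~\ref{ass:design} and~\ref{ass:sup} hold. In this setting, Proposition~\ref{prop:lp}~(ii) gives
\begin{equation}\label{eq:first}
 \E\gamma^2\preccurlyeq h^{2\beta+2}\,,\qquad\E\lambda^2\preccurlyeq h^{2\beta}\,,
\end{equation}
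and we take $\Gamma=h^{\beta+1}$ and $\Lambda=h^\beta$.

\textbf{Second stage, Lipschitz case.}
For $\beta=1$, put $\hat f(x):=\duesti(\hat\tau)$, where $\hat\tau$ minimizes $\|\hat u(t)-x\|$ over $[0,T]$. A minimizer exists in the local polynomial setting with a continuous kernel.

\textbf{Second stage, general case.}
Let $\beta\ge2$ and $N:=\binom{\beta-1+d}{d}=\dim\mathcal P_{\beta-1}$. Let $\psi(z):=(z^\alpha)_{|\alpha|\le\beta-1}\in\R^N$ be the vector of monomials. Fix $s,\mu>0$ and $Q>1$. (The constant $Q$ is called $D$ in \cite{Sch24}.)

\begin{definition}\label{def:nodes}\mbox{}
\begin{enumerate}
\item For a tuple $\bx=(x_1,\dots,x_N)$ of points in $\R^d$, with mean $\bar x$ and convex hull $\hull(\bx)$, put $\eta_\bx(z):=(z-\bar x)/\diam(\bx)$. Let $\Psi_\bx$ be the matrix with rows $\psi(\eta_\bx(x_k))^\top$. Put $\kappa(\bx):=\|\Psi_\bx^{-1}\|$, with $\kappa(\bx):=\infty$ if $\Psi_\bx$ is undefined or singular.
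\item Let $\mathcal H_{s,\mu}(x)$ be the set of tuples with $\kappa(\bx)\le s$ and $\ball(x,\mu\diam(\bx))\subseteq\hull(\bx)$.
\item Let $\mathcal G_\delta$ be the set of $x\in\R^d$ for which some $\bx\in\mathcal H_{s,\mu}(x)$ has all its points on $\utrue([0,T])$ and satisfies $\delta/Q\le\diam(\bx)\le Q\delta$.
\end{enumerate}
\end{definition}

Call a tuple \emph{admissible} for $x$ if it belongs to $\mathcal H_{2s,0}(x)$ and has all its points on $\hat u([0,T])$. If there is none, put $\hat f(x):=0$. Otherwise choose any admissible $\hat\bx=(\hat u(\hat\tau_k))_{k\in\nn N}$ with
\begin{equation}\label{eq:select}
 \kappa(\hat\bx)\diam(\hat\bx)^\beta\le2\inf_{\bz\text{ admissible}}\kappa(\bz)\diam(\bz)^\beta+\Lambda\,.
\end{equation}
Interpolate the pairs $(\hat u(\hat\tau_k),\duesti(\hat\tau_k))$ componentwise in $\mathcal P_{\beta-1}$, and let $\hat f(x)$ be the value of the interpolant at $x$.

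The rule in \cite{Sch24} is \eqref{eq:select} without the term $\Lambda$, so every choice allowed there is covered. The extra term makes sure that a choice exists even if the infimum is zero.

\subsection{Results}

\begin{proposition}[{cf.\ \cite[Theorem 4.4]{Sch24}}]\label{prop:lip}
Let $\beta=1$, and consider the local polynomial setting with a continuous kernel. If every point of $\mathcal X\subseteq\R^d$ is within distance $\delta$ of $\utrue([0,T])$, then
\begin{equation*}
 \E\sup_{x\in\mathcal X}\|\hat f(x)-\ftrue(x)\|^2\preccurlyeq\delta^2+\Big(\frac{T\log n}n\Big)^{\frac25}\,.
\end{equation*}
\end{proposition}

\begin{theorem}[{\cite[Theorem 4.17]{Sch24}}]\label{thm:snake}
Let $\beta\ge2$. Let $\delta$ and $\mathcal X$, which may depend on $n$, be given by either of the following:
\begin{enumerate}
\item $\delta>0$ is arbitrary and $\mathcal X:=\mathcal G_\delta$;
\item $\mathcal X:=[0,1]^d$ and $\delta:=\inf\{\delta'>0:\mathcal X\subseteq\mathcal G_{\delta'}\}<\infty$.
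\end{enumerate}
Assume $\Gamma\prec\delta$. Then
\begin{equation*}
 \sup_{x\in\mathcal X}\|\hat f(x)-\ftrue(x)\|^2\in\Op\big(\delta^{2\beta}+\Lambda^2+\Gamma^2\big)\,.
\end{equation*}
In particular, the bound is $\Op(\delta^{2\beta}+\Lambda^2)$ if $\Gamma\preccurlyeq\Lambda$.
\end{theorem}

\begin{corollary}[{\cite[Corollaries 4.18 and 4.20]{Sch24}}]\label{cor:snake}
Consider the local polynomial setting, with $\beta$, $\delta$, and $\mathcal X$ as in Theorem~\ref{thm:snake}. Assume $h^{\beta+1}\prec\delta$. Then
\begin{equation*}
 \sup_{x\in\mathcal X}\|\hat f(x)-\ftrue(x)\|^2\in\Op\bigg(\delta^{2\beta}+\Big(\frac{T\log n}n\Big)^{\frac{2\beta}{2(\beta+1)+1}}\bigg)\,.
\end{equation*}
If also $T\preccurlyeq(\frac n{\log n})^{\frac{d-1}{2(\beta+1)+d}}$ and $\delta\preccurlyeq(\frac n{\log n})^{-\frac1{2(\beta+1)+d}}$, the bound is $\Op\big((\frac n{\log n})^{-\frac{2\beta}{2(\beta+1)+d}}\big)$.
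\end{corollary}

\begin{remark}
The original theorem assumes $\Gamma\preccurlyeq\Lambda$. It also assumes $T\prec n$, $\Gamma\prec1$, and $\Lambda\preccurlyeq1$, which we do not need. Its statement omits $L_0$ from the maximum $\bar L$. Its proof includes $L_0$, and so do we.
\end{remark}

\subsection{Proof}

\begin{proof}[Proof of Proposition~\ref{prop:lip}]
For $x\in\mathcal X$, some point of $\hat u([0,T])$ is within $\delta+\gamma$ of $x$. Hence so is $\hat u(\hat\tau)$, and $\|\utrue(\hat\tau)-x\|\le\delta+2\gamma$. It follows that
\begin{equation*}
 \|\hat f(x)-\ftrue(x)\|\le\lambda+\|\ftrue(\utrue(\hat\tau))-\ftrue(x)\|\le\lambda+L_1\delta+2\min(L_0,L_1\gamma)\,.
\end{equation*}
Now use \eqref{eq:first} and $\min(1,h^4)\le h^2$.
\end{proof}

\begin{lemma}[Stability]\label{lem:stable}
There is $\theta>0$, depending only on $d,\beta,s,\mu$, with the following property. If $\bx\in\mathcal H_{s,\mu}(x)$ and $\max_k\|z_k-x_k\|\le\theta\diam(\bx)$, then $\bz\in\mathcal H_{2s,0}(x)$ and $\diam(\bz)\le2\diam(\bx)$.
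\end{lemma}
\begin{proof}
The statement is invariant under translations and dilations, so let $x=0$ and $\diam(\bx)=1$. Then all $x_k$ lie in $\ball(0,1)$. The function $1/\kappa$ is the smallest singular value of $\Psi_\bx$, so it is continuous on tuples of positive diameter. Therefore
\begin{equation*}
 \{\bx\in\ball(0,1)^N:\diam(\bx)=1,\ \kappa(\bx)\le s\}
\end{equation*}
is a compact subset of the open set $\{\kappa<2s\}$. Some closed $\theta$-neighborhood of the former is thus contained in the latter, which gives $\kappa(\bz)<2s$.

We may assume $\theta\le\min(\mu,\frac12)$, so that $\diam(\bz)\le2$. For each unit vector $e$, we have $\mu e\in\hull(\bx)$, and hence $\max_ke^\top z_k\ge\max_ke^\top x_k-\theta\ge\mu-\theta\ge0$. No hyperplane strictly separates $0$ from $\hull(\bz)$, so $0\in\hull(\bz)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:snake}]
In case (ii), $\Gamma\prec\delta$ entails $\delta>0$, so $[0,1]^d\subseteq\mathcal G_{\delta'}$ for some $\delta'\in[\delta,2\delta]$. It is therefore enough to treat case (i). We work on the event $\gamma\le\theta\delta/Q$, whose probability tends to $1$. Let $x\in\mathcal G_\delta$.

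\textbf{Nodes.}
Take $\bx=(\utrue(\tau_k))_k$ as in Definition~\ref{def:nodes}~(iii). Since $\gamma\le\theta\diam(\bx)$, Lemma~\ref{lem:stable} shows that $(\hat u(\tau_k))_k$ is admissible and has diameter at most $2Q\delta$. So $\hat\bx=(\hat x_k)_k$ exists, and by \eqref{eq:select},
\begin{equation}\label{eq:cost}
 \kappa(\hat\bx)\le2s\,,\qquad\kappa(\hat\bx)\diam(\hat\bx)^\beta\le4s(2Q\delta)^\beta+\Lambda\,.
\end{equation}

\textbf{Weights.}
Put $(w_1(z),\dots,w_N(z)):=\psi(\eta_{\hat\bx}(z))^\top\Psi_{\hat\bx}^{-1}$. These $N$ functions lie in $\mathcal P_{\beta-1}$, and $w_k(\hat x_j)$ equals $1$ if $j=k$ and $0$ otherwise. So they are the Lagrange basis of $\mathcal P_{\beta-1}$. Consequently, the weights $w_k(x)$ satisfy \eqref{eq:exact} with $\nu=0$, and $\hat f(x)=\sum_kw_k(x)\duesti(\hat\tau_k)$. As $x\in\hull(\hat\bx)$, we have $\|\eta_{\hat\bx}(x)\|\le1$, and thus $\|\psi(\eta_{\hat\bx}(x))\|\le\sqrt N$. By the Cauchy--Schwarz inequality,
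\begin{equation}\label{eq:lebesgue}
 \sum_k|w_k(x)|\le N\kappa(\hat\bx)\,.
\end{equation}

\textbf{Together.}
The ODE and the Lipschitz continuity of $\ftrue$ give
\begin{equation}\label{eq:residual}
 \|\duesti(t)-\ftrue(\hat u(t))\|\le\lambda+L_1\gamma\qquad\text{for all }t\in[0,T]\,.
\end{equation}
Apply Lemma~\ref{lem:main} to $\ftrue\in\Sigma(\beta,L_\beta)$ with $b=\diam(\hat\bx)$, and then use \eqref{eq:cost}:
\begin{equation*}
 \|\hat f(x)-\ftrue(x)\|\le N\kappa(\hat\bx)\big(\lambda+L_1\gamma+\sqrt d\,L_\beta\diam(\hat\bx)^\beta\big)\le c\,(\lambda+\gamma+\delta^\beta+\Lambda)\,.
\end{equation*}
The right-hand side does not depend on $x$ and lies in $\Op(\delta^\beta+\Lambda+\Gamma)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:snake}]
The term $\Gamma=h^{\beta+1}$ in Theorem~\ref{thm:snake} can be dropped. Indeed, $\Gamma\le\Lambda$ if $h\le1$, and $1<\Gamma\le\delta\le\delta^\beta$ if $h>1$ and $n$ is large. For the last claim, the condition on $T$ gives $h\preccurlyeq(n/\log n)^{-1/(2(\beta+1)+d)}$.
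\end{proof}

\section{Extensions}\label{sec:ext}

Lemmas~\ref{lem:stable} and~\ref{lem:space} are needed only because we kept the original estimators and the black box form. The rates can be reached without either.

\textbf{The Stubble model.}
With local polynomials, the two stages of the estimator are linear and commute:
\begin{equation*}
 \hat f(x)=\sum_jw_j(x)Z_j\,,\qquad Z_j:=\frac1{\dt}\sum_{i=1}^\beta a_i(Y_{j,i}-x_j)\,,
\end{equation*}
with the weights \eqref{eq:lpweights}. The $Z_j$ are independent with variance at most $c\,\dt^{-2}$, and $\|\E Z_j-\ftrue(x_j)\|\le c\,\dt^\beta$ by \eqref{eq:difference}. By \eqref{eq:lpbounds}, the variance of $\hat f(x)$ is at most $c/(n\dt^2h^d)$. By \eqref{eq:lpbounds} and Lemma~\ref{lem:main} with $y_j=\E Z_j$, its bias is at most $c(\dt^\beta+h^\beta)$. This proves Corollary~\ref{cor:stubble} without differentiating the flow in $x$.

\textbf{The Snake model.}
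Suppose that $L_0,\dots,L_\beta$ are known. Choose $\check f\in\mathcal F$ that minimizes $\sup_t\|\duesti(t)-f(\hat u(t))\|$ over $f\in\mathcal F$ up to an additive $\Lambda$. This is gradient matching \cite{Var82} in the sup-norm, and the usual argument from optimal recovery \cite{MR77} applies to it. By \eqref{eq:residual}, the function $g:=\check f-\ftrue$ has norm at most $2\lambda+2L_1\gamma+\Lambda$ on $\hat u([0,T])$. Being $2L_1$-Lipschitz, it has norm at most $2\lambda+4L_1\gamma+\Lambda$ on $\utrue([0,T])$.

Now suppose that some points of $\utrue([0,T])\cap\ball(x,b)$ carry weights that satisfy \eqref{eq:exact} with $\nu=0$, $k=\beta$, and $\sum_i|w_i|\le W$. Lemma~\ref{lem:main}, applied to $g$ with $y_i=0$, gives
\begin{equation*}
 \|\check f(x)-\ftrue(x)\|\le W\big(2\lambda+4L_1\gamma+\Lambda+2\sqrt d\,L_\beta b^\beta\big)\,.
\end{equation*}
As in \eqref{eq:lebesgue}, each $x\in\mathcal G_\delta$ qualifies with $W=Ns$ and $b=Q\delta$. So $\check f$ attains the bound of Theorem~\ref{thm:snake}~(i) without the condition $\Gamma\prec\delta$. The last display also applies to points outside the convex hull of the trajectory.

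\appendix

\section{Local Polynomial Regression}\label{app:lp}

\subsection{Model and Estimator}

Let $(x_i,Y_i)_{i\in\nn n}$ be a regression sample for $g\in\Sigma(k,L)$. Take a kernel $K\colon[0,\infty)\to\R$ and a bandwidth $h>0$. For $x\in[0,T]^p$, put $z_i:=(x_i-x)/h$ and
\begin{equation*}
 M:=n\Big(\frac hT\Big)^p\,,\qquad\phi(z):=\Big(\frac{z^\alpha}{\alpha!}\Big)_{|\alpha|<k}\,,\qquad B(x):=\frac1M\sum_i\phi(z_i)\phi(z_i)^\top K(\|z_i\|)\,.
\end{equation*}
The local polynomial estimator of degree $k-1$ fits a polynomial by least squares with weights $K(\|z_i\|)$ and returns its derivative of order $\nu$ at $x$. By the normal equations, it equals $\hat g_\nu(x)=\sum_iw_i(x)Y_i$, where
\begin{equation}\label{eq:lpweights}
 w_i(x):=\frac{q_x(z_i)K(\|z_i\|)}{Mh^\nu}\,,\qquad q_x(z):=\phi^{(\nu)}(0)^\top B(x)^{-1}\phi(z)\,.
\end{equation}

\subsection{Result}

\begin{assumption}\label{ass:design}
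There are fixed positive constants such that, for all $x\in[0,T]^p$ and $b>0$:
\begin{itemize}
\item \textsc{Kernel}: $|K|\le C_{\mathsf{ker}}$, and $K$ vanishes outside $[0,1]$.
\item \textsc{Eigenvalue}: The smallest eigenvalue of $B(x)$ is at least $1/C_{\mathsf{egv}}$.
\item \textsc{Cover}: At most $\max(1,C_{\mathsf{cvr}}n(b/T)^p)$ indices $i$ satisfy $x_i\in\ball(x,b)$.
\end{itemize}
\end{assumption}

\begin{assumption}\label{ass:sup}\mbox{}
\begin{itemize}
\item \textsc{SubGaussian}: Each component $\xi$ of each $\varepsilon_i$ satisfies $\Pr(|\xi|\ge y)\le2e^{-y^2/(2\sigma^2)}$ for $y>0$.
\item \textsc{Variation}: $K$ has bounded variation.
\end{itemize}
\end{assumption}

The first four conditions are those of \cite{Sch24}. \textsc{Variation} is not listed in \cite[Corollary 4.18]{Sch24}, but the proof of the underlying sup-norm bound there uses that $K$ is Lipschitz, which is stronger. Theorems~\ref{thm:stubble} and~\ref{thm:snake} use none of these conditions.

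\begin{proposition}\label{prop:lp}
Let Assumption~\ref{ass:design} hold. The following bounds hold with $c$ independent of $L$.
\begin{enumerate}
\item For $x\in[0,T]^p$, we have $\E\|\hat g_\nu(x)-g^{(\nu)}(x)\|^2\le c\,h^{-2\nu}(L^2h^{2k}+1/M)$.
\item If $p=1$, $n\ge2$, and Assumption~\ref{ass:sup} holds, then
\begin{equation*}
 \E\sup_{x\in[0,T]}\|\hat g_\nu(x)-g^{(\nu)}(x)\|^2\le c\,h^{-2\nu}\Big(L^2h^{2k}+\frac{\log n}M\Big)\,.
\end{equation*}
\end{enumerate}
\end{proposition}

\subsection{Proof}

\begin{proof}[Proof of Proposition~\ref{prop:lp}]
Part (i) is the argument of \cite[Section 1.6]{Tsy09}. We treat each component separately, so let $Y_i$ be real.

\textbf{Weights.}
Only indices in $I(x):=\{i:\|z_i\|\le1\}$ carry weight. This set is nonempty because $B(x)\ne0$. So the cubes of side $2h$ centered at the design points cover $[0,T]^p$, which gives $M\ge2^{-p}$. By \textsc{Cover}, $\#I(x)\le C_1M$ with $C_1:=\max(2^p,C_{\mathsf{cvr}})$. By \textsc{Eigenvalue}, the coefficients of $q_x$ are bounded by $c$. Hence $|w_i(x)|\le c/(Mh^\nu)$, and
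\begin{equation}\label{eq:lpbounds}
 \sum_i|w_i(x)|\le c\,h^{-\nu}\,,\qquad\sum_iw_i(x)^2\le\frac{c}{Mh^{2\nu}}\,.
\end{equation}

\textbf{Bias and variance.}
By the definition of $B(x)$, we have $\sum_iw_i(x)\phi(z_i)=h^{-\nu}\phi^{(\nu)}(0)$. This is \eqref{eq:exact} at the points $x_i$, $i\in I(x)$, for the basis $\phi((\cdot-x)/h)$ of $\mathcal P_{k-1}$. Lemma~\ref{lem:main} bounds the bias by $cLh^{k-\nu}$, uniformly in $x$. The variance is at most $\sigma^2\sum_iw_i(x)^2$. This proves (i).

\textbf{Supremum.}
Let $p=1$ and sort the design points. Then $I(x)=\{i_0,\dots,i_1\}$ is a block of consecutive indices. Let $S$ be the maximum of $|\sum_{i\in I}\varepsilon_i|$ over all blocks $I$ of at most $C_1M$ consecutive indices. The function $z\mapsto q_x(z)K(|z|)$ has supremum and total variation at most $c$ on $[-1,1]$. With $S_i:=\varepsilon_{i_0}+\dots+\varepsilon_i$, summation by parts gives, for every $x$,
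\begin{equation*}
 \Big|\sum_iw_i(x)\varepsilon_i\Big|=\Big|w_{i_1}(x)S_{i_1}+\sum_{i=i_0}^{i_1-1}\big(w_i(x)-w_{i+1}(x)\big)S_i\Big|\le\frac{c\,S}{Mh^\nu}\,.
\end{equation*}
Hoeffding's inequality \cite[Proposition 2.5.2 and Theorem 2.6.2]{Ver18} states that a sum of $j$ independent centered variables with the tails in \textsc{SubGaussian} exceeds $y$ in modulus with probability at most $2\exp(-y^2/(C_0j\sigma^2))$, where $C_0$ is an absolute constant. There are at most $n^2$ blocks. So, with $v:=C_0C_1M\sigma^2$,
\begin{equation*}
 \E S^2\le\int_0^\infty\min\big(1,2n^2e^{-y/v}\big)\,\mathrm dy=v\big(1+\log(2n^2)\big)\le c\,M\log n\,.
\end{equation*}
Together with the bias bound, this proves (ii).
\end{proof}

\begin{remark}[Uniform grids]
The introductory results of \cite{Sch24} for $\beta=1$ use the grid $(T/n_0)\nn{n_0}^p$ and a nonzero Lipschitz kernel $K\ge0$ supported in $[0,1]$. Counting gives \textsc{Cover} with $C_{\mathsf{cvr}}=4^p$. \textsc{Eigenvalue} holds if $c_0T/n_0\le h\le T/2$ for a large constant $c_0$. To see this, choose a unit cube $V=\prod_{j=1}^p(\pm[0,1])$ with $x+hV\subseteq[0,T]^p$. The terms of $B(x)$ with $z_i\in V$ form a Riemann sum for $\int_V\phi(z)\phi(z)^\top K(\|z\|)\,\mathrm dz$, with error $O(1/c_0)$ uniformly in $x$. The other terms are positive semidefinite. The integral is positive definite, since a nonzero polynomial cannot vanish on an open set.

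This range of $h$ contains a bandwidth of the required order under the conditions on $T$ in \cite[Theorem 4.4]{Sch24}. In the Stubble model, it does so whenever $1\preccurlyeq n\dt^2$, that is, whenever the error bound stays bounded.
\end{remark}

\section{Ordinary Differential Equations and Smoothness}\label{app:ode}

In this section, we write $f$ for $\ftrue$.

\subsection{Smoothness in Time}

The following count is the one behind the tree expansion in \cite{Sch24}. It can be done directly.

\begin{lemma}\label{lem:time}
Every solution of $\dot u=f(u)$ satisfies $\|u^{(\beta+1)}(t)\|\le\beta!\,\bar L^{\beta+1}$ for all $t$.
\end{lemma}
\begin{proof}
We claim that $u^{(k)}$, $k\in\nn{\beta+1}$, is a sum of $(k-1)!$ terms, each composed of $k$ factors $D^jf(u)$ with $0\le j<k$. For example, $\dot u=f(u)$ and $\ddot u=Df(u)[f(u)]$. The time derivative of a factor $D^jf(u)$ is $D^{j+1}f(u)[f(u)]$. So the product rule turns a term with $k$ factors into $k$ terms with $k+1$ factors, and the claim follows by induction. Each factor has norm at most $\bar L$.
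\end{proof}

\subsection{Smoothness in the Initial Conditions}

\begin{lemma}\label{lem:space}
For $\tau>0$, there is $C$, depending only on $\beta$, $\bar L$, and $\tau$, such that $\|D_x^\beta(U(x,t)-x)\|\le Ct$ on $\R^d\times[0,\tau]$.
\end{lemma}
\begin{proof}
Put $J:=D_xU$ and $A:=Df\circ U$. Both are $C^{\beta-1}$. Differentiating \eqref{eq:flow} gives
\begin{equation*}
 J(x,t)-\mathrm{Id}=\int_0^tA(x,t')J(x,t')\,\mathrm dt'\,.
\end{equation*}
For a matrix-valued function $G$ and $0\le k<\beta$, put $|G|_k:=\sum_{j=0}^k\|D_x^jG\|/j!$, which is a function of $(x,t)$. By the Leibniz rule, $|AJ|_k\le|A|_k|J|_k$. Suppose that $|A|_k\le A_k$ on $\R^d\times[0,\tau]$ for a constant $A_k$. For fixed $x$, the continuous function $y(t):=1+|J-\mathrm{Id}|_k(x,t)$ then satisfies $y(t)\le1+A_k\int_0^ty$. Gr\"onwall's inequality gives
\begin{equation}\label{eq:gronwall}
 |J-\mathrm{Id}|_k\le e^{A_kt}-1\,.
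\end{equation}
For $k=0$, we can take $A_0=\bar L$. If $k+1<\beta$, the chain and product rules express $D_x^{k+1}A$ through $J,\dots,D_x^kJ$ and derivatives of $f$ of order at most $\beta$. So \eqref{eq:gronwall} provides a constant $A_{k+1}$. By induction, \eqref{eq:gronwall} holds for $k=\beta-1$. This is the claim, because $D_x(U(x,t)-x)=J-\mathrm{Id}$ and $e^{at}-1\le ae^{a\tau}t$ for $a\ge0$ and $t\in[0,\tau]$.
\end{proof}

\begin{thebibliography}{Wen05}

\bibitem[Bru08]{Bru08} N.~J.-B. Brunel. Parameter estimation of ODE's via nonparametric estimators. \emph{Electron. J. Stat.} 2 (2008), 1242--1267.

\bibitem[GK12]{GK12} S.~Gugushvili and C.~A.~J. Klaassen. $\sqrt n$-consistent parameter estimation for systems of ordinary differential equations: bypassing numerical integration via smoothing. \emph{Bernoulli} 18 (2012), 1061--1098.

\bibitem[HA14]{HA14} M.~Heinonen and F.~d'Alch\'e-Buc. Learning nonparametric differential equations with operator-valued kernels and gradient matching. 2014. arXiv:1411.5172.

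\bibitem[Hen25]{Hen25} H.~Henneuse. On vector field reconstruction from noisy ODE in high ambient dimension. 2025. arXiv:2503.08355.

\bibitem[Lah22]{Lah22} K.~Lahouel, M.~Wells, V.~Rielly, E.~Lew, D.~Lovitz, and B.~M. Jedynak. Learning nonparametric ordinary differential equations from noisy data. 2022. arXiv:2206.15215.

\bibitem[Lev98]{Lev98} D.~Levin. The approximation power of moving least-squares. \emph{Math. Comp.} 67 (1998), 1517--1531.

\bibitem[MR77]{MR77} C.~A. Micchelli and T.~J. Rivlin. A survey of optimal recovery. In: \emph{Optimal Estimation in Approximation Theory}. Plenum, 1977, 1--54.

\bibitem[Nad65]{Nad65} \`E.~A. Nadaraya. On non-parametric estimates of density functions and regression curves. \emph{Theory Probab. Appl.} 10 (1965), 186--190.

\bibitem[Sch24]{Sch24} C.~Sch\"otz. Nonparametric estimation of ordinary differential equations: Snake and Stubble. 2024. arXiv:2407.14989. Published in \emph{Bernoulli} 32 (2026), 1880--1906.

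\bibitem[SS24]{SS24} C.~Sch\"otz and M.~Siebel. Lower bounds for nonparametric estimation of ordinary differential equations. 2024. arXiv:2407.14993.

\bibitem[Tes12]{Tes12} G.~Teschl. \emph{Ordinary Differential Equations and Dynamical Systems}. American Mathematical Society, 2012.

\bibitem[Tsy09]{Tsy09} A.~B. Tsybakov. \emph{Introduction to Nonparametric Estimation}. Springer, 2009.

\bibitem[Var82]{Var82} J.~M. Varah. A spline least squares method for numerical parameter estimation in differential equations. \emph{SIAM J. Sci. Statist. Comput.} 3 (1982), 28--46.

\bibitem[Ver18]{Ver18} R.~Vershynin. \emph{High-Dimensional Probability}. Cambridge University Press, 2018.

\bibitem[Wen05]{Wen05} H.~Wendland. \emph{Scattered Data Approximation}. Cambridge University Press, 2005.

\end{thebibliography}
\end{document}
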